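\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SA}{\mathcal{Z}}
\newcommand{\hh}{\mathtt{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SBM}{S\text{-}\mathsf{BMod}_R}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}

\begin{document}

\title[Structure algebras and matrix coefficients]{Structure algebras, matrix coefficients and Hopf algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{14F43, 14M15, 16T05, 20F55}
\keywords{structure algebra, Weyl action, Hopf algebroid, duoidal category}

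\begin{abstract}
Lanini, Xiong and Zainoulline showed that the structure algebra attached to a finite real root system and a formal group law is a Hopf algebroid. We give a short proof which starts from the congruences defining this algebra. The coproduct and the antipode are induced by multiplication and inversion in the reflection group, and both exist because the matrix coefficients of the Weyl action satisfy the same congruences. The original assumptions on the torsion index and on $2$-torsion are not needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a split semisimple group with a split maximal torus $T$ and a Borel subgroup $B\supset T$, and let $\hh$ be an oriented cohomology theory. The multiplication of $G$ makes $\hh(G)$ a Hopf algebra. This ring is usually computed as a quotient of the cohomology of $G/B$ (see \cite{GZ12}). Since $G/B$ is not a group, such a presentation does not display the coproduct.

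The equivariant ring $\hh_T(G/B)$ has a combinatorial model, the \emph{structure algebra} $\SA$ (see \cite{KK86,KK90,CZZ2,DLZ}). Its elements are tuples $(z_v)_{v\in W}$, indexed by the Weyl group, whose entries lie in a formal group ring $S$ and satisfy one congruence for each edge of the Bruhat graph. The model makes sense for non-crystallographic root systems as well. Lanini, Xiong and Zainoulline \cite[Theorem~6.1]{LXZ} proved that $\SA$ is a bimonoid in the duoidal category of $S$-bimodules, and they equipped it with an antipode. Thus $\SA$ is a Hopf algebroid, and the Hopf algebra $\hh(G)$ appears as its double quotient.

The difficulty is to show that the coproduct has no denominators. In \cite{LXZ} one inverts the torsion index, so that the Borel map $S\otimes_{S^W}S\to\SA$ becomes an isomorphism, and then computes the coproduct of each Schubert class. The computation goes through Poincar\'e duality, a push-forward formula for products, double Schubert elements and a reconstruction formula. It extends the argument of Xiong \cite{Xi20} for ordinary cohomology, and it is the only written proof in this generality that we know. One could also dualize the multiplication of the formal affine Demazure algebra $\mathbb{D}$ (compare \cite{Lo17} for the nil Hecke algebra). That route rests on the basis theorem for $\mathbb{D}$ and on the identification of $\SA$ with its dual \cite{CZZ1,CZZ2}, and it leaves the antipode to be constructed.

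In this note we define the three structure maps in coordinates:
\[
\De(z)_{u,v}=z_{uv},\qquad \varepsilon(z)=z_e,\qquad \Upsilon(z)_v=v(z_{v^{-1}}).
\]
The axioms then reduce to the group axioms of $W$. That $\De$ and $\Upsilon$ are well defined comes from a single fact: \emph{the reflection $s_\al$ acts trivially on $\SA/x_\al\SA$}. It implies that $\SA$ is free over $S$, and that the matrix coefficients of the $W$-action on $\SA$ belong to $\SA$. The resulting proof of the theorem (Theorem~\ref{thm:main}) uses only basic properties of the length function and of the ring $S$. It involves no localization, no Demazure algebra and no Poincar\'e duality. It also removes two assumptions of \cite{LXZ}, namely that the torsion index is regular and that the coefficient ring has no $2$-torsion.

The ingredients have well-known sources. The three formulas describe functions on the action groupoid of $W$ on $\operatorname{Spec} S$. Obtaining a coproduct from matrix coefficients is the classical argument for representative functions on a group \cite[Ch.~I]{Ho81}. The two lemmas of Section~\ref{sec:div} are known in substance (see \cite{CZZ2} and \cite[\S3]{LZZ}), and our proofs adapt to formal group laws the treatment of left divided differences by Knutson \cite[Proposition~2]{Kn03}; see also \cite{Ty07}. Our contribution is the observation that these two lemmas already give the theorem.

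\vspace{3mm}

\paragraph{\it Organization of the paper}
Section~\ref{sec:prelim} fixes the setting. In Section~\ref{sec:div} we prove the congruence for reflections and construct a basis of $\SA$. In Section~\ref{sec:coprod} we obtain the coproduct and the antipode (Proposition~\ref{prop:key}). In Section~\ref{sec:hopf} we prove the theorem, pass to the double quotient (Corollary~\ref{cor:hopf}), and check that our structure maps are those of \cite{LXZ}. The last section treats rank one as an example. Geometry is mentioned only as motivation.

\section{Preliminaries}\label{sec:prelim}

We work in the setting of \cite[\S2]{LXZ}. In the geometric case $S$ models $\hh_T(pt)$, and the coordinates of an element of $\SA$ are its restrictions to the $T$-fixed points of $G/B$.

\subsection{Root systems}
Let $\Phi$ be a finite real root system with positive roots $\Phi_+$, reflection group $W$, length function $\ell$ and longest element $w_0$. For $w\in W$ put
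\[
N(w)=\{\al\in\Phi_+\mid w^{-1}(\al)\notin\Phi_+\}=\{\al\in\Phi_+\mid \ell(s_\al w)<\ell(w)\}.
\]
We have $N(w_0)=\Phi_+$. If $w\ne w_0$, then some simple root $\al$ lies outside $N(w)$, and for such a root
\begin{equation}\label{eq:inv}
\ell(s_\al w)=\ell(w)+1,\qquad N(s_\al w)=\{\al\}\sqcup s_\al N(w).
\end{equation}
For these standard facts see \cite[\S\S1.4--1.8, 5.7]{Hu90}.

\subsection{Formal group rings}
Suppose first that $\Phi$ is crystallographic. Fix a lattice $\La$ between the root and the weight lattices, and a one-dimensional commutative formal group law $F$ over a commutative ring $R$. The \emph{formal group ring} $S$ is the complete $R$-algebra with generators $x_\la$, $\la\in\La$, and relations $x_0=0$, $x_{\la+\mu}=F(x_\la,x_\mu)$. For any basis $\mu_1,\ldots,\mu_n$ of $\La$ it is the power series ring $R[[x_{\mu_1},\ldots,x_{\mu_n}]]$ (see \cite[\S2]{CPZ}). For the polynomial laws $F=x+y-\be xy$, $\be\in R$, the completion is omitted.

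If $\Phi$ is not crystallographic, let $R\subset\mathbb{R}$ be its coefficient ring, and fix a free $R$-module $\La$ between the root and the weight lattices; in particular, $\al^\vee(\La)\subset R$ for all $\al\in\Phi$. In this case $F=x+y$, $S=\mathrm{Sym}_R(\La)$ and $x_\la=\la$.

In both cases $W$ acts on the $R$-algebra $S$ by $w(x_\la)=x_{w(\la)}$. We write $I$ for the kernel of the augmentation $S\to R$, $x_\la\mapsto0$.

\begin{lem}\label{lem:S}
Let $\al\in\Phi$. Then
\begin{itemize}
\item[(a)] $x_{-\al}=-x_\al(1+x_\al h)$ for some $h\in S$;
\item[(b)] $s_\al(f)\equiv f \pmod{x_\al}$ for all $f\in S$.
\end{itemize}
\end{lem}

\begin{proof}
Since $xy$ divides $F(x,y)-x-y$, the relation $F(x_\al,x_{-\al})=0$ has the form $x_{-\al}=-x_\al(1+x_{-\al}g)$ with $g\in S$. In particular $x_\al$ divides $x_{-\al}$, and (a) follows.

For $f=x_\la$, part (b) is clear in the non-crystallographic case. Otherwise it holds because $s_\al(\la)\in\la+\Z\al$ and $x_{\mu+\al}=F(x_\mu,x_\al)\equiv x_\mu$ for all $\mu\in\La$. A general $f$ is a polynomial or a power series $P$ in finitely many $x_\la$, and $P(y)-P(y')$ lies in the ideal generated by the differences $y_i-y_i'$.
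\end{proof}

Applying (a) to $\pm\al$ we get $x_{-\al}S=x_\al S$. As in \cite{LXZ}, \emph{we assume throughout that each $x_\al$ is regular (not a zero divisor) and that}
\begin{equation}\tag{$*$}
x_\ga\mid x_\al f\ \Longrightarrow\ x_\ga\mid f\qquad\text{for all distinct }\al,\ga\in\Phi_+\text{ and all }f\in S.
\end{equation}
By $(*)$ and induction, an element divisible by $x_\al$ for each $\al$ in a subset of $\Phi_+$ is divisible by the product of these $x_\al$.

\subsection{The structure algebra and the Weyl action}
The \emph{structure algebra} is the following subring of $\prod_{v\in W}S$:
\[
\SA=\big\{(z_v)_{v\in W}\mid z_{s_\al v}\equiv z_v \pmod{x_\al}\ \text{ for all }\al\in\Phi_+,\ v\in W\big\}.
\]
The congruences then hold for negative roots too. Let $\one$ be the unit of $\SA$. By Lemma~\ref{lem:S}(b) we have the \emph{characteristic map} $c\colon S\to\SA$, $c(f)=(v(f))_v$. We regard $\SA$ as an $S$-bimodule, where $f$ acts on the left as multiplication by $f\one$ and on the right as multiplication by $c(f)$. Equivalently, $\SA$ is an algebra over $S\otimes_RS$ through the \emph{Borel map} $\rho(f\otimes g)=f\,c(g)$.

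The \emph{Weyl action} of $W$ on $\prod_{v\in W}S$ is given by
\[
(w\odot z)_v=w(z_{w^{-1}v}).
\]
It preserves $\SA$. Indeed, for $\ga=w^{-1}(\al)$ we have $w^{-1}s_\al v=s_\ga w^{-1}v$ and $w(x_\ga)=x_\al$.

\section{Divided differences of the Weyl action}\label{sec:div}

The first lemma below says that left divided differences preserve $\SA$. In the second we apply them to the class of a point to obtain a basis. For ordinary cohomology this is the Schubert basis.

\subsection{The congruence for reflections}

\begin{lem}\label{lem:refl}
For all $\al\in\Phi_+$ and $z\in\SA$ we have $s_\al\odot z-z\in x_\al\SA$.
\end{lem}

\begin{proof}
Put $s=s_\al$ and $d=s\odot z-z\in\SA$. By Lemma~\ref{lem:S}(b),
\[
d_v=s(z_{sv})-z_v\equiv z_{sv}-z_v\equiv0\pmod{x_\al}.
\]
So $d=x_\al y$ for a tuple $y$ with entries in $S$, and we must show that $y\in\SA$.

For a positive root $\ga\neq\al$ the element $x_\ga$ divides $d_{s_\ga v}-d_v=x_\al(y_{s_\ga v}-y_v)$. By $(*)$ it divides $y_{s_\ga v}-y_v$.

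For the root $\al$ itself we use $s\odot d=-d$, which reads $x_{-\al}\,s(y_{sv})=-x_\al y_v$. Substituting Lemma~\ref{lem:S}(a) and cancelling $x_\al$, we get
\[
y_v=(1+x_\al h)\,s(y_{sv})\equiv y_{sv}\pmod{x_\al}.\qedhere
\]
\end{proof}

\subsection{A triangular basis}

\begin{lem}\label{lem:free}
The left $S$-module $\SA$ is free, with a basis $\{\xi^w\}_{w\in W}$.
\end{lem}

\begin{proof}
Put $p_w=\prod_{\al\in N(w)}x_\al$. By descending induction on $\ell(w)$ we construct $\xi^w\in\SA$ such that
\begin{equation}\label{eq:tri}
\xi^w_w=p_w,\qquad \xi^w_v=0\ \text{ if }v\ne w\text{ and }\ell(v)\le\ell(w).
\end{equation}
For $w=w_0$ these conditions define a tuple, and it lies in $\SA$ because $N(w_0)=\Phi_+$. For $w\ne w_0$ take $s=s_\al$ as in \eqref{eq:inv}. By Lemma~\ref{lem:refl} there is $\xi^w\in\SA$ with
\[
x_{-\al}\,\xi^w=s\odot\xi^{sw}-\xi^{sw}.
\]
If $\ell(v)\le\ell(w)$, then $\xi^{sw}_v=0$ and $\ell(sv)\le\ell(sw)$. Hence $x_{-\al}\xi^w_v=s(\xi^{sw}_{sv})$ is zero for $v\ne w$, and equals $s(p_{sw})=x_{-\al}p_w$ for $v=w$. This proves \eqref{eq:tri}.

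The $\xi^w$ are linearly independent, since $(\xi^w_v)$ is a triangular matrix with regular diagonal entries. To see that they span, let $z\in\SA$ vanish at all elements of length $<k$. If $\ell(w)=k$, then $z_w\equiv z_{s_\al w}=0\pmod{x_\al}$ for every $\al\in N(w)$, so $z_w=f_wp_w$ with $f_w\in S$. Then $z-\sum_{\ell(w)=k}f_w\xi^w$ vanishes at all elements of length $\le k$. Repeating this step for $k=0,1,\ldots,\ell(w_0)$ reduces any $z$ to zero.
\end{proof}

\section{Matrix coefficients and the coproduct}\label{sec:coprod}

Geometrically, the coproduct is the pull-back along the multiplication map $G\times^BG/B\to G/B$, which sends the fixed point $(u,v)$ to $uv$. We take this rule as the definition, so we first introduce coordinates on tensors.

\subsection{Coordinates of tensors}
Let $\hotimes$ denote the tensor product of bimodules over $S$, so that $a\,c(f)\hotimes b=a\hotimes fb$ in $\SA\hotimes\SA$. As a tensor product of commutative $S$-algebras, $\SA\hotimes\SA$ is a ring. For $u,v,w\in W$ the formulas
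\[
(a\hotimes b)_{u,v}=a_u\cdot u(b_v),\qquad (a\hotimes b\hotimes b')_{u,v,w}=a_u\cdot u(b_v)\cdot uv(b'_w)
\]
respect the tensor relations. They define ring homomorphisms from $\SA\hotimes\SA$ and $\SA\hotimes\SA\hotimes\SA$ to $S$, which we call \emph{coordinates}.

\begin{lem}\label{lem:coord}
Elements of $\SA\hotimes\SA$ and of $\SA\hotimes\SA\hotimes\SA$ are determined by their coordinates.
\end{lem}

\begin{proof}
Suppose that all coordinates of $t\in\SA\hotimes\SA$ vanish. By Lemma~\ref{lem:free} we can write $t=\sum_w t^w\hotimes\xi^w$ with $t^w\in\SA$. Applying $u^{-1}$ to the equations $t_{u,v}=0$, $v\in W$, gives $\sum_w u^{-1}(t^w_u)\,\xi^w=0$. Hence all $t^w_u$ vanish, and $t=0$. For three factors we have $t^w\in\SA\hotimes\SA$, and the same argument with $(uv)^{-1}$ gives $t^w_{u,v}=0$. Then $t^w=0$ by the first case.
\end{proof}

\subsection{The structure maps}
Define $\varepsilon\colon\SA\to S$ by $\varepsilon(z)=z_e$.

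\begin{prop}\label{prop:key}
Let $z\in\SA$.
\begin{itemize}
\item[(a)] The tuple $\Upsilon(z):=(u(z_{u^{-1}}))_u$ belongs to $\SA$.
\item[(b)] There is a unique $\De(z)\in\SA\hotimes\SA$ with $\De(z)_{u,v}=z_{uv}$ for all $u,v\in W$.
\end{itemize}
\end{prop}

\begin{proof}
For every left $S$-linear map $\phi\colon\SA\to S$ the \emph{matrix coefficient}
\[
\big(\phi(u\odot z)\big)_{u\in W}
\]
belongs to $\SA$, because $s_\al u\odot z-u\odot z\in x_\al\SA$ by Lemma~\ref{lem:refl}. Taking $\phi=\varepsilon$ we obtain (a).

Now let $\phi$ run over the basis dual to $\{\xi^w\}$. We obtain elements $a^w\in\SA$ such that $u\odot z=\sum_w a^w_u\,\xi^w$ for all $u$. Replace $u$ by $u^{-1}$, take the coordinate at $v$, and apply $u$. This gives
\[
z_{uv}=\sum_w u(a^w_{u^{-1}})\cdot u(\xi^w_v)=\Big(\sum_w\Upsilon(a^w)\hotimes\xi^w\Big)_{u,v},
\]
where $\Upsilon(a^w)\in\SA$ by (a). So $\De(z)$ exists, and it is unique by Lemma~\ref{lem:coord}.
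\end{proof}

\section{Bimonoids and Hopf algebroids}\label{sec:hopf}

We now write out the axioms and verify them in coordinates. We then pass to the double quotient, which models $\hh(G)$, and compare our construction with the original one.

\subsection{Bimonoids in bimodules}
Let $\SBM$ be the category of $S\otimes_RS$-modules, viewed as $S$-bimodules. It has two monoidal structures: the product $\otimes$ over $S\otimes_RS$, with unit $S\otimes_RS$, and the product $\hotimes$, with unit $S$. It is duoidal (see \cite[Example~6.18]{AM10} and \cite[\S4.3]{BCZ}), with interchange law
\[
(a\hotimes b)\otimes(a'\hotimes b')\longmapsto(a\otimes a')\hotimes(b\otimes b').
\]
The three maps relating the units are the multiplications $S\otimes S\to S$ and $S\otimes_RS\to S$, and the map $f\otimes g\mapsto(f\otimes1)\hotimes(1\otimes g)$.

A \emph{bimonoid} in $\SBM$ is thus an $S\otimes_RS$-algebra $Z$, with unit map $\rho$, together with bimodule maps $\De\colon Z\to Z\hotimes Z$ and $\varepsilon\colon Z\to S$ such that
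\begin{itemize}
\item[(B1)] $\De(zz')=\De(z)\De(z')$ and $\varepsilon(zz')=\varepsilon(z)\varepsilon(z')$;
\item[(B2)] $\De\rho(f\otimes g)=\rho(f\otimes1)\hotimes\rho(1\otimes g)$ and $\varepsilon\rho(f\otimes g)=fg$;
\item[(B3)] $(\De\hotimes\id)\De=(\id\hotimes\De)\De$ and $(\varepsilon\hotimes\id)\De=\id=(\id\hotimes\varepsilon)\De$.
\end{itemize}
Here (B3) says that $Z$ is a comonoid for $\hotimes$, while (B1) and (B2) are the four compatibility diagrams of \cite[\S6.1]{LXZ}.

A commutative bimonoid is a \emph{Hopf algebroid} if it has an antipode, that is, a ring endomorphism $\Upsilon$ such that
\begin{itemize}
\item[(H1)] $\Upsilon^2=\id$ and $\Upsilon\rho(f\otimes g)=\rho(g\otimes f)$;
\item[(H2)] $\nabla(\id\otimes\Upsilon)\De(z)=\rho(\varepsilon(z)\otimes1)$ and $\nabla(\Upsilon\otimes\id)\De(z)=\rho(1\otimes\varepsilon(z))$.
\end{itemize}
The maps $\nabla(\id\otimes\Upsilon)$ and $\nabla(\Upsilon\otimes\id)$ send $a\hotimes b$ to $a\Upsilon(b)$ and $\Upsilon(a)b$. They are well defined by (H1).

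\subsection{The main theorem}

\begin{thm}\label{thm:main}
The structure algebra $\SA$, with its product and the maps $\rho$, $\De$, $\varepsilon$, is a bimonoid in the duoidal category $(\SBM,\otimes,\hotimes)$. Moreover, it is a Hopf algebroid with antipode $\Upsilon$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:coord} every identity may be checked in coordinates. The formulas
\[
\De(z)_{u,v}=z_{uv},\qquad\varepsilon(z)=z_e,\qquad\Upsilon(z)_v=v(z_{v^{-1}})
\]
show that $\De$, $\varepsilon$, $\Upsilon$ are ring homomorphisms and that $\Upsilon^2=\id$. For $z=f\,c(g)$ their right-hand sides are $f\cdot uv(g)$, $fg$ and $v(f)\cdot g$. This proves (B1), (B2) and (H1). By (B1) and (B2), $\De$ and $\varepsilon$ are bimodule maps.

For $t\in\SA\hotimes\SA$ we have the following identities, each of which is immediate for $t=a\hotimes b$:
\begin{align*}
((\De\hotimes\id)t)_{u,v,w}&=t_{uv,w}, & ((\id\hotimes\De)t)_{u,v,w}&=t_{u,vw},\\
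((\varepsilon\hotimes\id)t)_v&=t_{e,v}, & ((\id\hotimes\varepsilon)t)_v&=t_{v,e},\\
(\nabla(\id\otimes\Upsilon)t)_v&=t_{v,v^{-1}}, & (\nabla(\Upsilon\otimes\id)t)_v&=v(t_{v^{-1},v}).
\end{align*}
Take $t=\De(z)$. Both entries of the first row become $z_{uvw}$ and both entries of the second become $z_v$, which is (B3). The entries of the third row become $z_e$ and $v(z_e)$, which is (H2).
\end{proof}

\subsection{The double quotient}
We also recover \cite[Corollaries~6.2 and~6.3]{LXZ}.

\begin{cor}\label{cor:hopf}
The maps $\De$, $\varepsilon$, $\Upsilon$ make $\widehat\SA=\SA/(I\SA+\SA I)$ a Hopf algebra over $R$.
\end{cor}

\begin{proof}
Both actions of $S$ on $\widehat\SA$ factor through $S/I=R$, so there is a natural ring homomorphism $\SA\hotimes\SA\to\widehat\SA\otimes_R\widehat\SA$. The ideal $I\SA+\SA I$ is generated by the elements $f\one$ and $c(f)$ with $f\in I$. By (B2) and (H1), the maps $\De$, $\varepsilon$, $\Upsilon$ therefore induce $R$-algebra maps from $\widehat\SA$ to $\widehat\SA\otimes_R\widehat\SA$, to $R$ and to $\widehat\SA$. Identities (B3) and (H2) descend to the axioms of a Hopf algebra.
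\end{proof}

\subsection{Comparison with the twisted coproduct}
This subsection is not used in the proofs above. In \cite[\S5]{LXZ} the ring $R$ has no $2$-torsion, and the twisted coproduct, the counit and the antipode are transported from $S\otimes_{S^W}S$ along the Borel map. In particular, they satisfy (B2) and (H1). The next statement shows that they coincide with our maps.

\begin{prop}\label{prop:unique}
Suppose that $R$ has no $2$-torsion. Then $\De$ and $\varepsilon$ are the only left $S$-linear maps satisfying {\rm(B2)}, and $\Upsilon$ is the only ring endomorphism satisfying {\rm(H1)}.
\end{prop}

\begin{proof}
We claim that for each $w\ne e$ there is $f\in S$ such that $w(f)-f$ is regular. In the non-crystallographic case $S$ is a domain on which $W$ acts faithfully, so this is clear. Otherwise let $m$ be the greatest common divisor of the entries of the matrix of $w-1$ on $\La$. By Minkowski's lemma \cite{Mi87}, an integer matrix of finite order which is congruent to the identity modulo an integer $\ge3$ is the identity. So $m\in\{1,2\}$. By the Smith normal form, there are a basis $\mu_1,\ldots,\mu_n$ of $\La$ and $\la\in\La$ with $w(\la)-\la=m\mu_1$. Put $t_i=x_{\mu_i}$. The ring $S$ is either $R[[t_1,\ldots,t_n]]$ or, for $F=x+y-\be xy$, its $R$-subalgebra generated by the $t_i$ and $(1-\be t_i)^{-1}$. The lowest homogeneous component of $w(x_\la)-x_\la$ is $mt_1$, so this element is regular.

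Now fix $u\in W$. For each $v\ne u$ choose $f_v$ such that $u(f_v)-v(f_v)$ is regular. The element $\prod_{v\ne u}\big(c(f_v)-v(f_v)\one\big)$ lies in the image of $\rho$. It has a regular coordinate $r_u$ at $u$, and its other coordinates vanish. Hence $r\SA$ is contained in the image of $\rho$, where $r=\prod_ur_u$. So (B2) and (H1) determine $r\De(z)$, $r\varepsilon(z)$ and $c(r)\Upsilon(z)$ for every $z\in\SA$. Since $r$ is regular, the factors $r$ and $c(r)$ can be cancelled in each coordinate.
\end{proof}

\section{The rank one case}

Let $\Phi=\{\pm\al\}$ and $W=\{e,s\}$. Then $\SA$ has the basis $\one$, $\xi=(0,x_\al)$. Write $x_\al+x_{-\al}=\kappa\,x_\al x_{-\al}$ with $\kappa\in S$. The coordinates of $\De(\xi)$ at $(e,e)$, $(e,s)$, $(s,e)$, $(s,s)$ are $0$, $x_\al$, $x_\al$, $0$, and $\Upsilon(\xi)=(0,x_{-\al})$. Therefore
\[
\De(\xi)=\xi\hotimes\one+\one\hotimes\xi-\kappa\,\xi\hotimes\xi,\qquad \Upsilon(\xi)=(\kappa x_{-\al}-1)\,\xi.
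\]

Take the additive law and $\La=\Z\al$. Then $S=R[x_\al]$, $\kappa=0$, $\xi^2=x_\al\xi$ and $c(x_\al)=x_\al\one-2\xi$. Hence
\[
\widehat\SA=R[\xi]/(2\xi,\xi^2),
\]
with $\xi$ primitive. For $R=\Z$ this is the Chow ring of $PGL_2$. For $R=\mathbb{F}_2$ the image of the Borel map is $S\one$, which contains no nonzero multiple of $\xi$. A construction through the Borel map cannot reach $\xi$ in this case, while Theorem~\ref{thm:main} still applies.

\begin{thebibliography}{CZZ2}

\bibitem[AM10]{AM10} M.~Aguiar, S.~Mahajan, \emph{Monoidal functors, species and Hopf algebras}, CRM Monograph Series 29, Amer. Math. Soc., 2010.

\bibitem[BCZ]{BCZ} G.~B\"ohm, Y.~Chen, L.~Zhang, \emph{On Hopf monoids in duoidal categories}, J. Algebra 394 (2013), 139--172.

\bibitem[CPZ]{CPZ} B.~Calm\`es, V.~Petrov, K.~Zainoulline, \emph{Invariants, torsion indices and oriented cohomology of complete flags}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 46 (2013), 405--448.

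\bibitem[CZZ1]{CZZ1} B.~Calm\`es, K.~Zainoulline, C.~Zhong, \emph{A coproduct structure on the formal affine Demazure algebra}, Math. Z. 282 (2016), 1191--1218.

\bibitem[CZZ2]{CZZ2} B.~Calm\`es, K.~Zainoulline, C.~Zhong, \emph{Push-pull operators on the formal affine Demazure algebra and its dual}, Manuscripta Math. 160 (2019), 9--50.

\bibitem[DLZ]{DLZ} R.~Devyatov, M.~Lanini, K.~Zainoulline, \emph{Oriented cohomology sheaves on double moment graphs}, arXiv:1710.10275.

\bibitem[GZ12]{GZ12} S.~Gille, K.~Zainoulline, \emph{Equivariant pretheories and invariants of torsors}, Transform. Groups 17 (2012), 471--498.

\bibitem[Ho81]{Ho81} G.~Hochschild, \emph{Basic theory of algebraic groups and Lie algebras}, Graduate Texts in Math. 75, Springer, 1981.

\bibitem[Hu90]{Hu90} J.~Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge Univ. Press, 1990.

\bibitem[Kn03]{Kn03} A.~Knutson, \emph{A Schubert calculus recurrence from the noncomplex $W$-action on $G/B$}, arXiv:math/0306304.

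\bibitem[KK86]{KK86} B.~Kostant, S.~Kumar, \emph{The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$}, Adv. Math. 62 (1986), 187--237.

\bibitem[KK90]{KK90} B.~Kostant, S.~Kumar, \emph{$T$-equivariant $K$-theory of generalized flag varieties}, J. Differential Geom. 32 (1990), 549--603.

\bibitem[LXZ]{LXZ} M.~Lanini, R.~Xiong, K.~Zainoulline, \emph{Structure algebras, Hopf algebroids and oriented cohomology of a group}, arXiv:2303.02409.

\bibitem[LZZ]{LZZ} C.~Lenart, K.~Zainoulline, C.~Zhong, \emph{Parabolic Kazhdan--Lusztig basis, Schubert classes, and equivariant oriented cohomology}, J. Inst. Math. Jussieu 19 (2020), 1889--1929.

\bibitem[Lo17]{Lo17} G.~Lonergan, \emph{A remark on descent for Coxeter groups}, arXiv:1707.01156.

\bibitem[Mi87]{Mi87} H.~Minkowski, \emph{Zur Theorie der positiven quadratischen Formen}, J. Reine Angew. Math. 101 (1887), 196--202.

\bibitem[Ty07]{Ty07} J.~Tymoczko, \emph{Permutation actions on equivariant cohomology}, arXiv:0706.0460.

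\bibitem[Xi20]{Xi20} R.~Xiong, \emph{Comodule structures, equivariant Hopf structures, and generalized Schubert polynomials}, arXiv:2010.14780.

\end{thebibliography}

\end{document}
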